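\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\title{Optimal learning rates for kernel regression\\with a budget of matrix-vector products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the best learning rate that kernel least squares regression can reach when the data are accessed through a limited number of matrix-vector products. Let $r$ be the regularity of the target and $s$ the intrinsic dimensionality, with $2r+s>1$. Given $n$ observations and $m$ products arranged in $q$ adaptive rounds, the minimax squared error is of order
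\[
n^{-\frac{2r}{2r+s}}+\big(q^2m^{1/s}\big)^{-2r}
\]
as soon as $q$ exceeds a constant. There is no logarithmic gap. The lower bound holds for all randomized algorithms and for arbitrary predictors, inside or outside the kernel space. For $q=m$ the rate is attained, at every iteration, by early stopped Kernel Conjugate Gradient regression and by Kernel Partial Least Squares. These methods reach the statistical rate after $n^{s/((2r+s)(1+2s))}$ iterations, and no algorithm can do so with a smaller order of products. A deflated variant attains the rate for all other budgets.
\end{abstract}

\section{Introduction}

This paper characterizes the trade-off between data and computation for kernel regression methods that are based on matrix-vector products. We observe i.i.d.\ pairs $(X_i,Y_i)\in\mathcal X\times\R$, $i\le n$, with distribution $P$ and
\[
Y=f^*(X)+\varepsilon,\qquad \E[\varepsilon|X]=0 .
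\]
An estimator $\wh f$ is judged by $\|\wh f-f^*\|_2^2$, the squared $\mathcal L_2(P_X)$ distance. Let $\cH$ be the reproducing kernel Hilbert space of a kernel $k$, and equip $\R^n$ with the Euclidean scalar product divided by $n$. The evaluation operator and its adjoint are
\[
T_nf=(f(X_1),\dots,f(X_n))^\top,\qquad T_n^*\alpha=\frac1n\sum_{i=1}^n\alpha_ik(X_i,\cdot).
\]
Then $K_n=T_nT_n^*$ is the normalized kernel matrix and $S_n=T_n^*T_n$ is the empirical covariance operator. We write $\Y$ for the vector of responses.

Conjugate gradient (CG) methods regularize the equation $K_n\alpha=\Y$ by restricting it to a Krylov space. For $i\in\{0,1\}$, their $m$-th iterate is $f_m=T_n^*\alpha_m$, where
\begin{equation}\label{eq:cg}
\alpha_m\ \text{ minimizes }\ \big\|K_n^{i/2}(\Y-K_n\alpha)\big\|\ \text{ over }\ \mathrm{span}\{\Y,K_n\Y,\dots,K_n^{m-1}\Y\}.
\end{equation}
The case $i=1$ is Kernel CG regression, and $i=0$ is Kernel Partial Least Squares (PLS) \cite{RT}. In both cases $\alpha_m$ is obtained from at most $m+1$ products with $K_n$. Blanchard and Kr\"amer \cite{BK10,BK16} proved that early stopped Kernel CG attains the minimax learning rates. Later work covered PLS \cite{LZ} and targets outside $\cH$ \cite{LC}.

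These results put CG on the same statistical level as ridge regression and gradient descent. The reason to prefer CG, however, is that it needs few products, and this is why it is used in large scale kernel software \cite{GPy}. Learning rates alone do not say how many products are needed, or whether another algorithm could use fewer. They also do not say what is gained by computing many products in the same pass over the data. We answer these questions in the following model.

A {\bf $(q,m)$-algorithm} receives $\Y$ and may use internal randomness. In each of at most $q$ rounds, it submits a list of queries and then receives the answers. A query is either a function $f\in\cH$, answered by $T_nf$, or a vector $\alpha\in\R^n$, answered by $T_n^*\alpha$. The total number of queries is at most $m$. At the end, the algorithm returns a function $\wh f:\mathcal X\to\R$, which need not belong to $\cH$. The queries and the output are arbitrary measurable functions of what has been seen so far. All other computation is free and exact.

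A product with $K_n$ or $S_n$ costs two queries in two rounds. So does a column of $K_n$, or the gradient of an empirical loss over the sample or over any mini-batch. Reading one data point costs one query. The model therefore contains gradient methods, Krylov and block Krylov methods, sketching, Nystr\"om subsampling, and preconditioners built from these.

\section{Main results}

Throughout, $\cH$ is separable and $k$ is measurable with $k(x,x)\le1$. Let $K$ be the kernel integral operator on $\mathcal L_2(P_X)$, with eigenvalues $\xi_1\ge\xi_2\ge\dots$, and put $\cN(t)=\tr(K(K+t)^{-1})$. We fix $M,\rho,r>0$, $D\ge1$ and $s\in(0,1]$. The assumptions are those of \cite{BK10}, with a weaker condition on the noise.
\begin{list}{}{\setlength{\leftmargin}{0cm}}
\item {\bf (Variance)}: $\E[\varepsilon^2|X]\le M^2$ almost surely.
\item {\bf SC($r$)} (source condition): $f^*=K^ru$ with $\norm u_2\le\rho$.
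\item {\bf ID($s$)} (intrinsic dimensionality): $\cN(t)\le D^2t^{-s}$ for all $t>0$.
\end{list}
Let $\mathcal P(r,s)$ be the class of distributions satisfying all three. We set
\[
\lambda_n=n^{-\frac1{2r+s}},\qquad d_n=\lambda_n^{-s}=n^{\frac s{2r+s}} .
\]
Without computational limits the minimax rate is $\lambda_n^{2r}$, and $d_n$ is the corresponding effective dimension \cite{CDV}. Unless stated otherwise, the positive constants $c,C,n_0$ depend only on $r,s,M,\rho,D$ and the confidence parameter $\gamma$.

Our upper bounds hold for every kernel. The lower bounds use the linear kernel on the unit ball of $\ell^2$. Every other kernel reduces to this one through its feature map.

\subsection{The minimax rate under a budget}

For the linear kernel, let $\mathcal R_\gamma(n,q,m)$ be the infimum of all $x>0$ such that some $(q,m)$-algorithm satisfies
\[
\sup_{P\in\mathcal P(r,s)}\Prob\big[\|\wh f-f^*\|_2^2>x\big]\le\gamma .
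\]

\begin{theorem}\label{thm:main}
Let $2r+s>1$ and $0<\gamma\le1/4$. There is $q_0=q_0(r)$ such that for all $n\ge1$ and $m\ge q\ge q_0$,
\[
c\Big(\lambda_n^{2r}+\big(q^2m^{1/s}\big)^{-2r}\Big)\le\mathcal R_\gamma(n,q,m)\le C\Big(\lambda_n^{2r}+\big(q^2m^{1/s}\big)^{-2r}\Big).
\]
\end{theorem}

A budget therefore allows the statistically optimal rate if and only if
\begin{equation}\label{eq:frontier}
m\,q^{2s}\gtrsim d_n .
\end{equation}
The smallest possible number of products is of order $d_n^{1/(1+2s)}$. With a bounded number of rounds it is of order $d_n$. The theorem follows from the next three results and the classical statistical lower bound.

\subsection{Lower bound for all algorithms}

The computational term is present even without noise and with arbitrarily many observations. No relation between $r$ and $s$ is needed here.

\begin{theorem}\label{thm:lower}
Let $r>0$, $n\ge1$, $m\ge q\ge1$ and $0<\mu\le1/(801m)$. For every $(q,m)$-algorithm there is a distribution with $\varepsilon=0$, $|Y|\le\rho$, $\mathrm{rank}\,K\le9m$ and $\norm K\le\mu$, which satisfies {\bf SC($r$)} and for which, with probability at least $0.3$,
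\[
\|\wh f-f^*\|_2^2\ge c(r)\,\rho^2\big(\mu/q^2\big)^{2r}.
\]
For $\mu=(801m)^{-1/s}$, this distribution belongs to $\mathcal P(r,s)$.
\end{theorem}

The proof is given in Section \ref{sec:proofs}.

\subsection{Optimality of Kernel CG and Kernel PLS}

Write the iterate \eqref{eq:cg} as $f_m=h_m(S_n)T_n^*\Y$, where $h_m$ is a polynomial of degree less than $m$ and $h_0=0$. Once the criterion has reached its global minimum, $h_m$ is kept fixed. We use the interpolated stopping rule of \cite{HR,HRS}. Let $\wh m\le\infty$ be the first $m$ with $h_m(0)\ge1/\lambda_n$. For $m<\wh m$, put $\wh f_m=f_m$. For $m\ge\wh m$, put $\wh f_m=h(S_n)T_n^*\Y$, where $h$ is the convex combination of $h_{\wh m-1}$ and $h_{\wh m}$ with $h(0)=1/\lambda_n$. This rule does not involve the budget.

\begin{theorem}\label{thm:cg}
Let $P\in\mathcal P(r,s)$ with $2r+s>1$, let $0<\gamma<1$ and $n\ge n_0$. With probability at least $1-\gamma$, both Kernel CG and Kernel PLS satisfy, simultaneously for all $m\ge1$,
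\[
\|\wh f_m-f^*\|_2^2\le C\Big(\lambda_n+\frac{\xi_{\lceil m/2\rceil}}{m^2}\Big)^{2r}\le C'\Big(\lambda_n^{2r}+m^{-2r(2+1/s)}\Big).
\]
\end{theorem}

This is the rate of Theorem \ref{thm:main} for $q=m$. Whenever the iteration is interrupted, no algorithm with the same number of products has a better worst-case guarantee, up to a constant factor.

\subsection{Optimal rates with few rounds}

For $q<m$ we spend most of the products on a subspace $U$, computed in a bounded number of rounds. The remaining rounds are used for CG with deflation of $U$. To solve $Ad=y$, this method minimizes $\frac12\langle d,Ad\rangle-\langle y,d\rangle$ exactly over the component of $d$ in $U$. It then runs ordinary CG, started at zero, on the resulting quadratic function of the component in $U^\perp$. Algorithm \ref{algo} applies it along a decreasing sequence of ridge parameters.

\begin{algorithm}
\caption{Deflated Kernel Conjugate Gradient regression}\label{algo}
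\begin{algorithmic}
\STATE {\bf Input:} $\Y$, $r$, $\lambda_n$, integers $N,L\ge2$, a level $\tau>0$
\STATE $\ell=\lceil r+\frac12\rceil$;\quad $\bar\lambda=\max(\lambda_n,\tau/L^2)$;\quad $J=\ell+\min\{i\ge0:4^i\bar\lambda\ge\tau\}$
\STATE draw independent standard Gaussian vectors $z_1,\dots,z_{2N}\in\R^n$
\STATE $U=\mathrm{span}\{S_n^\ell T_n^*z_i:i\le2N\}$;\quad compute $S_n$ on $U$;\quad $g_0=0$
\FOR{$j=1,\dots,J$}
\STATE $t_j=4^{J-j}\bar\lambda$;\quad $\theta_j=(\bar\lambda/t_j)^{r+1}$;\quad $I_j=\lceil\sqrt{1+\tau/t_j}\,\log(2/\theta_j)\rceil$
\STATE $d_j=$ result of $I_j$ deflated CG steps for $(S_n+t_j)d=T_n^*\Y-S_ng_{j-1}$
\STATE $g_j=g_{j-1}+d_j$
\ENDFOR
\STATE {\bf Return:} $g_J$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:par}
Let $P\in\mathcal P(r,s)$ with $2r+s>1$, let $0<\gamma<1$, $n\ge n_0$ and $m\ge q\ge q_0(r)$. For suitable $N\asymp m$, $L\asymp q$ and $\tau\asymp m^{-1/s}$, Algorithm \ref{algo} is a $(q,m)$-algorithm, and with probability at least $1-\gamma$,
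\[
\|g_J-f^*\|_2^2\le C\Big(\lambda_n^{2r}+\big(q^2m^{1/s}\big)^{-2r}\Big).
\]
The coefficients of $g_J$ can be computed using only products with $K_n$.
\end{theorem}

Theorems \ref{thm:cg} and \ref{thm:par} are proved in the supplementary material.

\section{Discussion and comparison to other results}

The table shows the budgets with which several methods reach the rate $\lambda_n^{2r}$. The last two columns give the number of products for $r=1/2$.
\begin{center}
\begin{tabular}{lcccc}
method & rounds & products & $s=1$ & $s=1/4$\\\hline
gradient descent \cite{YRC} & $\lambda_n^{-1}$ & $\lambda_n^{-1}$ & $n^{1/2}$ & $n^{4/5}$\\
accelerated gradient \cite{PR} & $\lambda_n^{-1/2}$ & $\lambda_n^{-1/2}$ & $n^{1/4}$ & $n^{2/5}$\\
sketching \cite{YPW} & $O(1)$ & $d_n$ & $n^{1/2}$ & $n^{1/5}$\\
CG and PLS & $d_n^{1/(1+2s)}$ & $d_n^{1/(1+2s)}$ & $n^{1/6}$ & $n^{2/15}$
\end{tabular}
\end{center}
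By \eqref{eq:frontier}, sketching and CG are the two ends of the optimal trade-off, and the two gradient methods miss it by a power of $n$. Nystr\"om subsampling \cite{RCR} is at the sketching end, up to a logarithm. For Gaussian process regression, Stankewitz and Szab\'o \cite{SS} obtain optimal contraction of the CG posterior when the number of iterations exceeds the effective dimension. A point estimate needs polynomially fewer iterations. Theorem \ref{thm:lower} also shows that a gradient method needs at least of order $d_n^{1/(1+2s)}$ steps in the worst case, whatever its batch sizes and update rule.

The exponent $2+1/s$ for CG itself is known in deterministic problems with polynomial eigenvalue decay; see \cite{Hanke}, \cite[Chapter 7]{EHN} and \cite{VY}. The proof of Theorem \ref{thm:cg} combines the comparison polynomials behind those results with Nemirovskii's inequality \cite{Nem86}, in the interpolated form of Hucker and Rei\ss{} \cite{HR}. Algorithm \ref{algo} is assembled from randomized range finding \cite{HMT}, deflation \cite{Nic} and nonstationary iterated Tikhonov regularization \cite{HG}. It is related to the preconditioned solvers of \cite{FALKON,FTU}. Its schedule of accuracies avoids both logarithmic factors and saturation in $r$. To our knowledge, the lower bound and the resulting minimax rate are new, already for $q=m$.

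The closest lower bounds concern the solution of linear systems. Nemirovskii \cite{Nem92} treated deterministic algorithms. Braverman, Hazan, Simchowitz and Woodworth \cite{BHSW} treated randomized ones, using the fact that the unexplored part of a Wishart matrix is again Wishart. We use the same conditioning principle; see also \cite{Wu} for rectangular matrices. Their bound concerns high precision solutions and loses logarithmic factors. It was extended to spectra with outliers in \cite{DLNR}. The sharp dependence on the condition number and the accuracy was obtained in \cite{DEM}, building on \cite{Chewi}, and a short proof is given in \cite{Shamir}. Batched queries are considered in \cite{Nov}.

These results do not yield Theorem \ref{thm:lower}, for three reasons. First, {\bf ID($s$)} only allows a cluster of $d$ eigenvalues at the scale $d^{-1/s}$. The hard instance must therefore have dimension proportional to $m$, while the sharp bounds just cited work in much larger dimension. Second, in that same dimension, we need hardness for $q$ rounds even when $m$ is much larger than $q$. Third, a learner need not solve any linear system. We have to exclude every predictor, linear or not, with a small constant relative error.

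The results extend in three directions without new arguments. If at most $p$ queries are allowed per round, the rate is that of Theorem \ref{thm:main} with $m=pq$, since the computation of $U$ can be spread over $O(q)$ rounds. If the eigenvalues are bounded by an arbitrary nonincreasing sequence $\bar\xi_j\le1/j$, then Theorem \ref{thm:lower} with $\mu=\bar\xi_{801m}$ matches the computational term in Theorem \ref{thm:cg}, up to a constant factor in $m$. If $2r+s\le1$, then Theorems \ref{thm:cg} and \ref{thm:par} hold with $\lambda_n$ replaced by $32(\log n)/n$. We do not claim that this statistical term is optimal.

Finally, Theorem \ref{thm:lower} is a worst-case bound on queries, and not a bound on running time. It does not restrict methods that read many individual data points or kernel entries cheaply. One pass of stochastic gradient descent \cite{DB}, for example, counts as order $n$ queries.

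\section{Proofs}\label{sec:proofs}

In this section all finite-dimensional norms are Euclidean. We write $\Pi_V$ for the orthogonal projector on $V$, $R^\dagger$ for the pseudo-inverse of $R$, and $\norm\cdot_{HS}$ for the Hilbert-Schmidt norm. Fix $m\ge q\ge1$ and put
\[
N=8m,\qquad d=N+\lceil m/q\rceil+3 .
\]
Then $d\le12m$ and $d-N+1\le6m/q$. Let $H\in\R^{N\times d}$ and $g\in\R^d$ have independent standard Gaussian entries.

The hard problem will be to detect a shift in the direction $g$ against the background $H^\top z$, with $z$ Gaussian. We first show that after $q$ rounds, $g$ can still be written as $H^\top a$ with $\norm a^2$ of order $q$, plus a remainder in the unexplored directions.

\subsection{Adaptive queries to a Gaussian matrix}

\begin{lemma}\label{le:key}
Consider an algorithm that knows $g$ and a random element independent of $(g,H)$. Suppose that it makes at most $m$ queries $v\mapsto Hv$ or $u\mapsto H^\top u$ in $q$ rounds. There are a $\sigma$-field $\cF$ containing all its information, $\cF$-measurable subspaces $U\subset\R^N$ and $V\subset\R^d$ of equal dimension at most $m$, and $\cF$-measurable vectors $a\in U$ and $\wt g\in V^\perp$, such that:
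\begin{enumerate}
\item[(i)] $\Pi_UH$ and $H\Pi_V$ are $\cF$-measurable. Given $\cF$, the block $\wt H=\Pi_{U^\perp}H\Pi_{V^\perp}$ is a standard Gaussian map from $V^\perp$ to $U^\perp$.
\item[(ii)] $g=H^\top a+\wt g$.
\item[(iii)] $\E\norm a^2\le15q$ and $\E\norm{\wt g}^2\le33m$.
\end{enumerate}
\end{lemma}

\begin{proof}
We process each round in two steps, first the queries to $H$ and then those to $H^\top$, and reveal more than is asked. After each step we maintain (i) and (ii). We also maintain an $\cF$-measurable linear map $\Lambda:U^\perp\to\R^N$ with
\begin{equation}\label{eq:lift}
\Lambda y-y\in U\quad\text{and}\quad H^\top\Lambda y=\wt H^\top y\qquad\text{for all }y\in U^\perp .
\end{equation}
Put $F=\norm\Lambda_{HS}^2$. Initially $U=V=\{0\}$, $a=0$, $\wt g=g$, $\Lambda=I$ and $F=N$.

In a given step, let $N'=\dim U^\perp$ and $d'=\dim V^\perp$, so that $d'-N'=d-N$. Project the queries on $V^\perp$ (for $H$) or on $U^\perp$ (for $H^\top$). Let $Q$ be a matrix whose $j$ columns form an orthonormal basis of the span of these projections, chosen measurably. If $j=0$, nothing is done. Otherwise both $U$ and $V$ gain $j$ dimensions. Their dimension thus never exceeds $m$, and $N'-j-1\ge6m$. We mark updated objects by $+$ and write $\E'$ for the expectation given the current $\sigma$-field. Moments of inverse Wishart matrices are taken from Lemma \ref{le:gauss}.

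{\em Queries to $H$.} Reveal $R=\wt HQ$, which is a standard Gaussian $N'\times j$ matrix. Then reveal $H^\top$ on the range of $R$. Set $V_+=V\oplus\mathrm{ran}\,Q$ and $U_+=U\oplus\mathrm{ran}\,R$. The block $\wt H\Pi_{V_+^\perp}$ is independent of $R$, and we have revealed its rows in a subspace determined by $R$. Hence (i) is preserved. Define
\[
y=R(R^\top R)^{-1}Q^\top\wt g,\qquad a_+=a+\Lambda y,\qquad \wt g_+=\wt g-\wt H^\top y,\qquad \Lambda_+=\Lambda|_{U_+^\perp}.
\]
Since $Q^\top\wt H^\top y=R^\top y=Q^\top\wt g$, we have $\wt g_+\in V_+^\perp$, and \eqref{eq:lift} gives (ii). Property \eqref{eq:lift} persists, because $Q^\top\wt H^\top$ vanishes on $U_+^\perp$. Clearly $F_+\le F$.

The law of $y$ is rotation invariant in $U^\perp$, and $\E'\norm y^2=\|Q^\top\wt g\|^2/(N'-j-1)$. Therefore
\begin{equation}\label{eq:a}
\E'\norm{a_+}^2=\norm a^2+\frac F{N'}\,\E'\norm y^2\le\norm a^2+\frac{F\norm{\wt g}^2}{36m^2}.
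\end{equation}
Given $R$, the vector $\Pi_{V_+^\perp}\wt H^\top y$ is centered Gaussian with covariance $\norm y^2\Pi_{V_+^\perp}$. It follows that
\begin{equation}\label{eq:g}
\E'\norm{\wt g_+}^2=\norm{\wt g}^2+\Big(\frac{d'-j}{N'-j-1}-1\Big)\|Q^\top\wt g\|^2\le\Big(1+\frac1q\Big)\norm{\wt g}^2 ,
\end{equation}
because the bracket in the middle equals $(d-N+1)/(N'-j-1)\le1/q$.

{\em Queries to $H^\top$.} Reveal $R=\wt H^\top Q$, which is a standard Gaussian $d'\times j$ matrix. Then reveal $H$ on the range of $R$. Set $U_+=U\oplus\mathrm{ran}\,Q$ and $V_+=V\oplus\mathrm{ran}\,R$. Property (i) is preserved as before. Define
\[
a_+=a+\Lambda QR^\dagger\wt g,\qquad \wt g_+=\wt g-RR^\dagger\wt g,\qquad \Lambda_+y=\Lambda\big(y-QR^\dagger\wt H^\top y\big)\quad(y\in U_+^\perp).
\]
These objects are measurable, since $R$ and $\wt HR$ have been revealed. By \eqref{eq:lift}, $H^\top\Lambda Q=R$. This gives (ii), and also $H^\top\Lambda_+y=(I-RR^\dagger)\wt H^\top y=\wt H_+^\top y$. So \eqref{eq:lift} persists. Clearly $\norm{\wt g_+}\le\norm{\wt g}$.

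By symmetry and rotation invariance, $R^\dagger\wt g$ is centered with covariance $\norm{\wt g}^2I_j/(d'(d'-j-1))$. As $\norm{\Lambda Q}_{HS}^2\le F$, the final bound in \eqref{eq:a} holds for this step too. The block $\wt H^\top\Pi_{U_+^\perp}$ is standard Gaussian and independent of $R$, so
\begin{equation}\label{eq:F}
\E'F_+=\|\Lambda\Pi_{U_+^\perp}\|_{HS}^2+\frac{N'-j}{d'-j-1}\norm{\Lambda Q}_{HS}^2\le F .
\end{equation}

{\em Conclusion.} In a step of the first kind, $F$ does not increase and \eqref{eq:g} holds. In a step of the second kind, $\norm{\wt g}$ does not increase and \eqref{eq:F} holds. There are $q$ steps of each kind. At all times, therefore,
\[
\E\norm{\wt g}^2\le e\,d\le33m,\qquad \E\big[F\norm{\wt g}^2\big]\le e\,Nd\le96\,e\,m^2 .
\]
Summing \eqref{eq:a} over the $2q$ steps gives $\E\norm a^2\le2q\cdot96e/36\le15q$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}

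{\bf First step:} the distributions. Let $G_0$ be the $(N+1)\times d$ matrix with first row $g^\top$ and remaining rows $H$. Let $G$ be obtained by multiplying its first row by $\delta=1/(50\sqrt q)$. Then
\[
\norm G\le\norm{G_0},\qquad \|G^\dagger\|\le\|G_0^\dagger\|+\delta^{-1}\|G_0^\dagger e_1\| .
\]
Lemma \ref{le:gauss} gives $\E\norm{G_0}\le7\sqrt m$, $\E\|G_0^\dagger\|\le10q/\sqrt m$ and $\E\|G_0^\dagger e_1\|^2\le q/m$. By Markov's inequality, there is an absolute constant $C_1\ge1$ such that the event
\[
\Omega=\big\{\mathrm{rank}\,G=N+1,\ \ \norm G^2\le C_1m,\ \ \|G^\dagger\|^2\le C_1q^2/m\big\}
\]
has probability at least $0.95$.

Let $\zeta$ be a uniform random sign. Independently, let $z$ be standard Gaussian in $\R^N$ conditioned on $\norm z^2\le100N$. The conditioning changes the law of $z$ by at most $0.01$ in total variation. The covariance of $z$ is $\sigma^2I$ with $1/2\le\sigma^2\le1$, because the discarded part of the second moment is at most $(N+2)/100$. Given $G$, let $P_G$ be the law of
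\[
X=\beta\big(\delta\zeta g+H^\top z\big),\quad Y=\eta\zeta,\qquad\text{where }\ \beta^2=\frac\mu{C_1m},\quad \eta=\rho\Big(\frac\mu{2C_1^2q^2}\Big)^r .
\]
We identify $\R^d$ with the first $d$ coordinates of $\ell^2$.

On $\Omega$ we have $\norm X^2\le\mu(1+100N)\le1$. The second moment matrix of $X$ is $\beta^2G^\top\mathrm{diag}(1,\sigma^2I)G$. Hence $K$ has $N+1\le9m$ nonzero eigenvalues, all in $[\mu/(2C_1^2q^2),\mu]$. Moreover $Y=f^*(X)$ for the linear function $f^*=\eta\beta^{-1}\langle G^\dagger e_1,\cdot\rangle$. This function lies in the range of $K$ and has norm $\norm{f^*}_2=\eta$, so {\bf SC($r$)} holds. Finally $\cN(t)\le9m(\mu/t)^s$, which is at most $t^{-s}$ for $\mu=(801m)^{-1/s}$.

{\bf Second step:} reduction to Lemma \ref{le:key}. Draw $G$ at random, and then the sample from $P_G$. Give the algorithm $g$ and the $n\times(N+1)$ matrix $Z$ whose rows are the latent variables $(\zeta_i,z_i^\top)$. This matrix is independent of $(g,H)$, and
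\[
\Y=\eta Ze_1,\qquad T_nw=\beta ZGw,\qquad T_n^*\alpha=\beta G^\top Z^\top\alpha/n .
\]
Each query can thus be answered by one query to $H$ or $H^\top$. On inputs outside the unit ball we extend the algorithm and its output arbitrarily, within the same budget. Lemma \ref{le:key} applies, and $\wh f$ is $\cF$-measurable.

{\bf Third step:} prediction at a new point. Let $X$ be generated from fresh variables $(\zeta,z)$, and suppose first that $z$ is an unconditioned Gaussian vector. Put $\wt z=\Pi_{U^\perp}z$ and $z'=\wt H^\top\wt z/\norm{\wt z}$. Given $\cF$ and $\wt z$, the vectors $\Pi_Uz$ and $z'$ are standard Gaussian in $U$ and $V^\perp$, and independent of each other and of $\zeta$. By (ii),
\[
X/\beta=H^\top\big(\Pi_Uz+\delta\zeta a\big)+\norm{\wt z}\Big(z'+\delta\zeta\frac{\wt g}{\norm{\wt z}}\Big)+\Pi_VH^\top\wt z .
\]
By (i), the restriction of $H^\top$ to $U$ and the last term are fixed under this conditioning. So $X$ is a fixed function of a Gaussian vector with identity covariance and mean $\delta\zeta(a,\wt g/\norm{\wt z})$. Put $\Theta^2=\norm a^2+\norm{\wt g}^2/\norm{\wt z}^2$. Any guess of $\zeta$ from this vector is wrong with probability at least $\frac12-\delta\Theta/\sqrt{2\pi}$.

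Since $\dim U^\perp\ge7m$, we have $\E[\norm{\wt z}^{-2}|\cF]\le1/(5m)$. Hence $\E\Theta^2\le25q$ by (iii), and $\Prob[\zeta\wh f(X)\le0]\ge0.46$. For the conditioned variable $z$, this probability is still at least $0.45$.

{\bf Final step.} Let $W$ be the probability of $\{\zeta\wh f(X)\le0\}$ given $G$ and $\wh f$. On $\Omega$ we have $\|\wh f-f^*\|_2^2\ge\eta^2W$. From $\E W\ge0.45$ and $W\le1$ we get $\Prob[W\ge0.1]\ge0.35$, so $\Prob[W\ge0.1,\ \Omega]\ge0.3$. Hence there is a fixed $G$ in $\Omega$ such that $\|\wh f-f^*\|_2^2\ge\eta^2/10$ with probability at least $0.3$ under $P_G$. \qed

\subsection{Proof of Theorem \ref{thm:main}}

For $n\ge n_0$, the upper bound is Theorem \ref{thm:par}. For $n<n_0$, the estimator $\wh f=0$ has error at most $\rho^2\le C\lambda_n^{2r}$.

Theorem \ref{thm:lower} gives $\mathcal R_\gamma\ge c(q^2m^{1/s})^{-2r}$. It remains to show $\mathcal R_\gamma\ge c\lambda_n^{2r}$, for which we recall the classical argument. Let $n'=\lfloor d_n\rfloor$ and $\eta=c\lambda_n^r$ with $c\le\rho$. Let $X=\sqrt{n'\lambda_n}\,e_j$ with $j$ uniform in $\{1,\dots,n'\}$, and let $Y$ be Gaussian with mean $\eta\zeta_j$ and variance $M^2$, for signs $\zeta_1,\dots,\zeta_{n'}$. Then $\norm X\le1$, and $K$ has the single nonzero eigenvalue $\lambda_n$ with multiplicity $n'$. These distributions belong to $\mathcal P(r,s)$.

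Draw the signs uniformly at random. Each index is observed on average $n/n'\le2\lambda_n^{-2r}$ times. Any guess of $\zeta_j$ is therefore wrong with probability at least $\frac12-c/(M\sqrt\pi)$, which is at least $0.45$ for small $c$. The final step above now applies, with $W$ the fraction of wrong signs. \qed

\subsection{Notes on the proofs of Theorems \ref{thm:cg} and \ref{thm:par}}

Both proofs start from one fact. With high probability, $T_n^*\Y$ is the image of a bounded vector under $(S_n+\lambda_n)^{r+1/2}$. For CG and PLS, we compare the iterate with a polynomial that vanishes at the largest $m/2$ eigenvalues and decays on the rest of the spectrum. For Algorithm \ref{algo}, the subspace $U$ takes over the role of these zeros. The equations with large $t_j$ must be solved accurately, but they are well conditioned. The last equations are expensive, but constant accuracy is enough for them. The total cost is then a convergent series.

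\section{Conclusion}

We have determined the minimax error of kernel regression as a joint function of the sample size, the number of matrix-vector products and the number of rounds. Early stopped Kernel CG and Kernel PLS are optimal in the first two resources at once, among all randomized algorithms. Fewer rounds must be paid for with more products, at the rate given by \eqref{eq:frontier}.

Our stopping rule uses $r$ and $s$, and we have not studied adaptation. The upper bounds assume exact arithmetic. This matters for the short recurrences of CG, which lose orthogonality in floating point. It would be interesting to know whether the exponent $2+1/s$ can be reached when both the precision and the number of stored vectors are limited.

\appendix
\section{Supplementary Material}

\subsection{Notation}

Norms of functions without a subscript are taken in $\cH$. Let $T:\cH\to\mathcal L_2(P_X)$ be the inclusion and $S=T^*T$, so that $K=TT^*$ and $\norm f_2=\|S^{1/2}f\|$. We abbreviate
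\[
\lambda=\lambda_n,\quad \nu=r-\tfrac12,\quad \ell=\lceil r+\tfrac12\rceil,\quad b=T_n^*\Y,\quad B=S_n+\lambda,\quad \bar B=S+\lambda .
\]
Note that $1/n\le\lambda\le1$ and $\cN(\lambda)/n\le D^2\lambda^{2r}$. The eigenvalues of $S_n$ are $\wh\xi_1\ge\wh\xi_2\ge\dots$. The spectral measure $\omega$ of $b$ is defined by $\int\psi\,d\omega=\langle b,\psi(S_n)b\rangle$. It is supported on the positive eigenvalues of $S_n$. Constants may change from line to line.

\subsection{Preparation of the proofs}

\begin{proposition}\label{prop:event}
There is $f^\circ\in\cH$ with $\norm{f^\circ-f^*}_2\le\rho\lambda^r$ such that, for $n\ge n_0$, the following hold with probability at least $1-\gamma/2$:
\begin{enumerate}
\item[(a)] $\frac12\bar B\le B\le\frac32\bar B$;
\item[(b)] $f^\circ=B^\nu w$ with $\norm w\le C$;
\item[(c)] $b=S_nf^\circ+B^{1/2}v$ with $\norm v\le C\lambda^r$.
\end{enumerate}
\end{proposition}

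\begin{proof}
Let $f^\circ$ be the projection of $f^*$ on the eigenfunctions of $K$ with eigenvalue at least $\lambda$. Expanding in these eigenfunctions, {\bf SC($r$)} gives $\norm{f^\circ-f^*}_2\le\rho\lambda^r$ and $\|\bar B^{-\nu}f^\circ\|\le\sqrt2\rho$. Put $\phi=\bar B^{-1/2}k(X,\cdot)$. Then $\norm\phi^2\le1/\lambda$ and $\E\norm\phi^2=\cN(\lambda)$.

(a) The operator $W=\phi\otimes\phi-S\bar B^{-1}$ is centered, with $\norm W\le1/\lambda$ and $\E W^2\le\lambda^{-1}S\bar B^{-1}$. Apply Lemma \ref{le:bern} to $\pm W$ with $a=\sigma^2=1/\lambda$, $\kappa=n\ge\cN(\lambda)$ and $t=n\lambda/16$. It gives $\|\bar B^{-1/2}(S_n-S)\bar B^{-1/2}\|\le1/2$, except with probability $2nt/(e^t-t-1)$. This tends to zero because $2r+s>1$.

(c) The vector $\bar B^{-1/2}(b-S_nf^\circ)$ is an average of independent copies of $(Y-f^\circ(X))\phi$. Its mean is $\bar B^{-1/2}T^*(f^*-f^\circ)$, which has norm at most $\rho\lambda^r$. Its variance is at most
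\[
\frac{M^2\cN(\lambda)}n+\frac{\norm{f^*-f^\circ}_2^2}{n\lambda}\le C\lambda^{2r}.
\]
Markov's inequality and (a) give (c).

(b) It suffices to bound $\|B^{-\nu}\bar B^\nu\|$. For $|a|\le1/2$, (a) and the L\"owner-Heinz inequality give $\|B^{-a}\bar B^a\|\le\sqrt2$. This settles the case $r\le1$. Let $r>1$ and $\Delta=S-S_n$. Since $\E\|\bar B^{-1/2}\Delta\|_{HS}^2\le\cN(\lambda)/n$, Markov's inequality and (a) allow us to assume $\|B^{-1/2}\Delta\|\le C\lambda^r$. For $1/2<a\le\nu$,
\[
B^{-a}\bar B^a=B^{-(a-1)}\bar B^{a-1}+B^{-a}\Delta\bar B^{a-1}.
\]
The last term has norm at most $C\lambda^{r+1/2-a}\max(2^{a-1},\lambda^{a-1})\le C$. Finitely many applications reduce $a=\nu$ to the case $|a|\le1/2$.
\end{proof}

From now on we work on this event. By (a), $\norm f_2\le\sqrt2\|B^{1/2}f\|$ for all $f\in\cH$. By (b) and (c),
\begin{equation}\label{eq:smooth}
b=B^{r+1/2}w'\quad\text{with}\quad w'=S_nB^{-1}w+B^{-r}v,\qquad\norm{w'}\le C .
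\end{equation}
Consequently, for every function $\psi\ge0$,
\begin{equation}\label{eq:moment}
\int\psi\,d\omega\le C\max_{x\in\mathrm{supp}\,\omega}\psi(x)(x+\lambda)^{2r+1}.
\end{equation}

\begin{lemma}\label{le:filter}
Let $f=h(S_n)b$ with $h$ continuous, and put $p(x)=1-xh(x)$. Let $t\ge\lambda$, and suppose that $0\le p\le1$ and $h\le2/\lambda$ on $[0,t]$. Then
\[
\norm{f-f^*}_2^2\le C\big(t^{2r}+\mathcal E(p,t)\big),\qquad\text{where }\ \mathcal E(p,t)=\int_{x>t}\frac{p(x)^2}x\,d\omega(x).
\]
\end{lemma}

\begin{proof}
It suffices to bound $\|B^{1/2}(f-f^\circ)\|$. On the spectral subspace of $S_n$ for $[0,t]$, use
\[
B^{1/2}(f-f^\circ)=-p(S_n)B^rw+Bh(S_n)v .
\]
As $0\le(x+\lambda)h(x)\le3$ there, this part has norm at most $(2t)^r\norm w+3\norm v$. On the orthogonal complement, use $f-f^\circ=S_n^{-1}(B^{1/2}v-p(S_n)b)$. As $x+\lambda\le2x$ there, the second part has norm at most $2\norm v+\sqrt{2\mathcal E(p,t)}$.
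\end{proof}

\subsection{Proof of Theorem \ref{thm:cg}}

By \eqref{eq:cg}, the residual polynomial $p_j(x)=1-xh_j(x)$ minimizes $\int p^2x^{i-1}d\omega$ among polynomials of degree at most $j$ with $p(0)=1$. As long as $j$ does not exceed the number of support points of $\omega$, the $p_j$ are therefore orthogonal polynomials for $x^id\omega$. In particular, $p_j$ has $j$ simple positive zeros, which interlace with those of $p_{j-1}$ \cite{Hanke}. For larger $j$, the polynomial $p_j$ no longer changes.

If $b=0$, the claim follows from Lemma \ref{le:filter} with $t=\lambda$. Otherwise, fix $m\ge1$ and let $p$ be the residual polynomial of $\wh f_m$. It has the form $p=(1-a)p_{j-1}+ap_j$, with $0<a\le1$ and $\deg p_j=j\ge1$. By interlacing, $p$ changes sign before the first zero of $p_{j-1}$, between any two consecutive zeros, and after the last one. So $p$ has $j$ positive zeros $x_1<\dots<x_j$; for $j=1$ this is immediate.

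Put $t_p=1/|p'(0)|=(\sum_lx_l^{-1})^{-1}$. Then $t_p\le x_1$, and the stopping rule ensures $t_p\ge\lambda$. The product formula for $p$ gives
\begin{equation}\label{eq:pbound}
(1-x/t_p)_+\le p(x)\le e^{-x/t_p}\qquad\text{on }[0,x_1].
\end{equation}
Hence Lemma \ref{le:filter} applies for every $t\in[\lambda,t_p]$. Let
\[
t_m=\lambda+\wh\xi_{\lceil m/2\rceil}/m^2,\qquad t=\min(t_p,t_m).
\]
We show that $\mathcal E(p,t)\le Ct^{2r}$.

{\bf First case:} $t=t_p$. This is Nemirovskii's argument. The polynomial $\pi(x)=p(x)/(1-x/x_1)$ has degree $j-1$, and its leading coefficient has the same sign as that of $p_{j-1}$. By orthogonality,
\[
\int p\,\pi\,x^id\omega=(1-a)\int p_{j-1}\pi\,x^id\omega\ge0 .
\]
For $x>x_1$ we have $-p\pi x^i=p^2x_1x^i/(x-x_1)\ge x_1^{i+1}p^2/x$. For $x<x_1$ we have $0\le p\pi x^i\le x_1^ip$. It follows that $\mathcal E(p,x_1)\le x_1^{-1}\int_{x<x_1}p\,d\omega$. Adding the contribution of $(t,x_1]$ and using \eqref{eq:pbound} and \eqref{eq:moment}, we obtain
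\[
\mathcal E(p,t)\le\frac2t\int e^{-x/t}d\omega\le Ct^{2r}.
\]

{\bf Second case:} $t=t_m<t_p$. Then $t_p>\lambda$, so the rule has not stopped and $p=p_m$. Put $\xi=\wh\xi_{\lceil m/2\rceil}$. If $\xi=0$, then $p_m$ vanishes on the support of $\omega$ and there is nothing to prove. Otherwise, let $l=1+\lfloor m/(2\ell)\rfloor$ and define $\Phi$ by
\[
\Phi(\sin^2\theta)=\frac{\sin^2(l\theta)}{l^2\sin^2\theta}.
\]
This is a polynomial of degree $l-1$, with $\Phi(0)=1$ and $0\le\Phi(y)\le\min(1,1/(l^2y))$ on $[0,1]$. The polynomial
\[
\bar p(x)=\Phi(x/\xi)^\ell\prod_{j<\lceil m/2\rceil}\big(1-x/\wh\xi_j\big)
\]
has degree at most $m$ and satisfies $\bar p(0)=1$. It vanishes at all eigenvalues larger than $\xi$. On $[0,\xi]$ it is bounded in absolute value by $\min(1,\xi/(l^2x))^\ell$. Since $\ell\ge r+1/2$, \eqref{eq:moment} gives
\[
\int\bar p^2d\omega\le C\big(\xi/l^2+\lambda\big)^{2r+1}\le Ct^{2r+1}.
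\]
For $i=1$, minimality of $p$ yields $\mathcal E(p,t)\le t^{-1}\int\bar p^2d\omega\le Ct^{2r}$. For $i=0$, it yields
\[
\mathcal E(p,t)\le\mathcal E(\bar p,t)+\int_{x\le t}\frac{\bar p^2-p^2}x\,d\omega\le\frac1t\int\bar p^2d\omega+\frac2t\,\omega([0,t])\le Ct^{2r}.
\]
Here we used $\bar p^2-p^2\le1-p^2\le2x/t$ on $[0,t]\cap\mathrm{supp}\,\omega$, which follows from \eqref{eq:pbound}, and then \eqref{eq:moment}.

{\bf Final step.} Lemma \ref{le:filter} now gives $\|\wh f_m-f^*\|_2^2\le Ct_m^{2r}$. By Proposition \ref{prop:event}(a), $\wh\xi_j\le\frac32\xi_j+\frac12\lambda$, which proves the first inequality. The second follows from $j/2\le\cN(\xi_j)\le D^2\xi_j^{-s}$, valid whenever $\xi_j>0$. \qed

\subsection{Proof of Theorem \ref{thm:par}}

Write $\norm f_{(t)}=\|(S_n+t)^{1/2}f\|$, and let $\dist_t$ be the distance in this norm.

{\bf First step:} the subspace $U$. Define $\tau_0$ by $D^2\tau_0^{-s}=\gamma N/8$. The map $A\mapsto\tr(A(A+\tau_0)^{-1})$ is concave, so by Jensen's inequality its expectation at $A=S_n$ is at most $\cN(\tau_0)$. With probability at least $1-\gamma/4$, therefore, $\sum_j\wh\xi_j/(\wh\xi_j+\tau_0)\le N/2$. This implies $\wh\xi_{N+1}\le\tau_0$ and $\sum_{j>N}\wh\xi_j\le N\tau_0$.

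Apply Lemma \ref{le:range} to $S_n^\ell T_n^*$, whose singular values are $\wh\xi_j^{\,\ell+1/2}$. Given such a sample, it yields $\E\|\Pi_{U^\perp}S_n^{\ell+1/2}\|\le7\tau_0^{\ell+1/2}$. Choose $\tau=28\tau_0/\gamma$, which is of order $N^{-1/s}$. With overall probability at least $1-\gamma/2$, we then have $\|\Pi_{U^\perp}S_n^{\ell+1/2}\|\le\tau^{\ell+1/2}$. We intersect this event with that of Proposition \ref{prop:event}. Jensen's inequality for the spectral measure of a unit vector in $U^\perp$ gives
\begin{equation}\label{eq:jackson}
\|S_n^a\,\Pi_{U^\perp}\|\le\tau^a\qquad(0\le a\le\ell+\tfrac12).
\end{equation}
For $t\ge\tau$, it follows that $\|(S_n+t)^a\Pi_{U^\perp}\|\le Ct^a$ for these $a$. The same bound is trivial for $a<0$. Using it with $a=1/2$ and $a=\nu$, we get for every $y\in\cH$
\begin{equation}\label{eq:approx}
\dist_t\big((S_n+t)^\nu y,\,U\big)\le\|\Pi_{U^\perp}(S_n+t)^\nu y\|_{(t)}\le Ct^r\norm y\qquad(t\ge\tau).
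\end{equation}

{\bf Second step:} the inner solver. Deflated CG for $S_n+t$ is ordinary CG for the quadratic form $y\mapsto\dist_t(y,U)^2$ on $U^\perp$. By \eqref{eq:jackson}, this form lies between $t\norm y^2$ and $(t+\tau)\norm y^2$. The classical Chebyshev bound says that $I$ steps reduce the error in the energy norm by the factor $2\exp(-2I/\sqrt{1+\tau/t})$. If $d_j^*$ is the exact solution of the $j$-th equation in Algorithm \ref{algo}, then
\begin{equation}\label{eq:inner}
\|d_j-d_j^*\|_{(t_j)}\le\theta_j\,\dist_{t_j}(d_j^*,U).
\end{equation}

{\bf Third step:} the exact iteration. Put $\bar g_0=0$ and
\[
\bar g_j=\bar g_{j-1}+\bar d_j,\qquad \bar d_j=(S_n+t_j)^{-1}(b-S_n\bar g_{j-1}).
\]
Then $\bar g_j=h_j(S_n)b$, where now $p_j(x)=1-xh_j(x)=\prod_{l\le j}t_l/(x+t_l)$. We have $0\le p_j\le1$ and $h_J\le\sum_l1/t_l\le2/\bar\lambda$. Keeping only the last $\ell$ factors gives
\begin{equation}\label{eq:decay}
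p_j(x)\le C\Big(\frac{t_j}{x+t_j}\Big)^\ell\qquad(j\ge\ell).
\end{equation}
Lemma \ref{le:filter} with $t=\bar\lambda=t_J$, together with \eqref{eq:moment} and \eqref{eq:decay}, shows that $\norm{\bar g_J-f^*}_2\le C\bar\lambda^r$.

By \eqref{eq:smooth} and $t_j\ge\lambda$, we can write $\bar d_j=(S_n+t_j)^\nu p_{j-1}(S_n)w_j$ with $\norm{w_j}\le C$. We claim that
\begin{equation}\label{eq:update}
\dist_{t_j}(\bar d_j,U)\le Ct_j^r\qquad(1\le j\le J).
\end{equation}
For $j\le\ell$ we have $t_j\ge\tau$, so this is \eqref{eq:approx}. For $j>\ell$, \eqref{eq:decay} and $t_{j-1}=4t_j$ give $\|\bar d_j\|_{(t_j)}\le C\sup_{x\ge0}(x+t_j)^rp_{j-1}(x)\le Ct_j^r$.

{\bf Fourth step:} propagation of the errors. Let $e_j=g_j-\bar g_j$. Then
\[
d_j^*=\bar d_j-(S_n+t_j)^{-1}S_ne_{j-1},\qquad e_j=t_j(S_n+t_j)^{-1}e_{j-1}+(d_j-d_j^*).
\]
We have $\|(S_n+t_j)^{-1}S_ne_{j-1}\|_{(t_j)}\le\norm{e_{j-1}}_{(\lambda)}$ and $\norm\cdot_{(\lambda)}\le\norm\cdot_{(t_j)}$. Thus \eqref{eq:inner} and \eqref{eq:update} give
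\[
\norm{e_j}_{(\lambda)}\le(1+\theta_j)\norm{e_{j-1}}_{(\lambda)}+C\theta_jt_j^r .
\]
Since $\sum_j\theta_j\le4/3$ and $\sum_j\theta_jt_j^r\le\frac43\bar\lambda^r$, we obtain $\norm{e_J}_{(\lambda)}\le C\bar\lambda^r$. Altogether,
\begin{equation}\label{eq:final}
\norm{g_J-f^*}_2^2\le C\bar\lambda^{2r}\le C\big(\lambda_n+N^{-1/s}L^{-2}\big)^{2r}.
\end{equation}

{\bf Final step:} the cost. Every function in the algorithm has the form $T_n^*\alpha$, and we store it as the pair $(\alpha,K_n\alpha)$. Scalar products in $\cH$ are then free, and an application of $S_n$ costs one product with $K_n$. Computing $U$, and $S_n$ on $U$, takes $C(r)$ rounds and $C(r)N$ products. After that, each deflated CG step takes one product, and each level needs a bounded number of additional ones. Since $\tau/t_j\le L^24^{-(J-j)}$ and $J\le\ell+1+\log_2L$,
\[
\sum_{j=1}^J(1+I_j)\le C(r)\sum_{l=0}^{J-1}(1+L2^{-l})(1+l)\le C(r)(J^2+L)\le C(r)L .
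\]
So there is $C_2=C_2(r)$ such that the algorithm uses at most $C_2L$ rounds and $C_2(N+L)$ queries, including the last query, which forms $g_J$. Take $q_0=4C_2$, $L=\lfloor q/(2C_2)\rfloor$ and $N=\lfloor m/(2C_2)\rfloor$. The budget is respected, and \eqref{eq:final} is the claimed bound. \qed

\subsection{Technical lemmas}

The following published results are used above. The first two are taken from \cite[Section 10 and Appendix A]{HMT}.

\begin{lemma}\label{le:gauss}
Let $R$ be a standard Gaussian $N\times j$ matrix with $N\ge j+2$. Then $\E(R^\top R)^{-1}=I_j/(N-j-1)$ and $\E\norm R\le\sqrt N+\sqrt j$. If $j\ge2$, then $\E\|R^\dagger\|\le e\sqrt N/(N-j)$.
\end{lemma}

\begin{lemma}[\cite{HMT}, Theorem 10.6]\label{le:range}
Let $A$ be a matrix with singular values $\sigma_1\ge\sigma_2\ge\dots$. For $N\ge2$, let $U$ be spanned by the images under $A$ of $2N$ independent standard Gaussian vectors. Then
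\[
\E\norm{\Pi_{U^\perp}A}\le(1+\sqrt2)\,\sigma_{N+1}+e\Big(\frac2N\sum_{j>N}\sigma_j^2\Big)^{1/2}.
\]
If $\mathrm{rank}\,A\le2N$, the left-hand side is zero.
\end{lemma}

\begin{lemma}[\cite{HKZ}]\label{le:bern}
Let $W_1,\dots,W_n$ be i.i.d.\ centered symmetric random matrices with $\norm{W_1}\le a$, $\|\E W_1^2\|\le\sigma^2$ and $\tr\,\E W_1^2\le\kappa\sigma^2$. For every $t>0$, the largest eigenvalue of $n^{-1}\sum_iW_i$ exceeds $\sqrt{2\sigma^2t/n}+at/(3n)$ with probability at most $\kappa t/(e^t-t-1)$.
\end{lemma}

The last lemma extends to self-adjoint Hilbert-Schmidt operators on a separable Hilbert space. Indeed, its assumptions are inherited by compressions to an increasing sequence of finite-dimensional subspaces with dense union, and the largest eigenvalue converges monotonically along this sequence.

\end{document}
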